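\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Fourier interpolation and a Kloosterman zeta function]{Fourier interpolation in dimensions 3 and 4\\ via a Kloosterman zeta function}
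\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Sun expressed the radial Fourier interpolation bases in dimensions 3 and 4 as series of real-variable Kloosterman sums. We give a short proof of their two theorems that treats both dimensions at once. We continue the zeta function of these sums with the resolvent of the Laplacian, and then apply Hecke's trick. In dimension 3 the proof also improves the bound near the origin to $n^{1/2+\ep}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Radchenko and Viazovska \cite{RV} showed how to recover an even Schwartz function on $\R$ from its values and those of its Fourier transform at the points $\sqrt n$. The work of Bondarenko, Radchenko and Seip \cite{BRS} gives such formulas,
\begin{equation}\label{eq:interp}
f(x)=\sum_{n\ge0}f(\sqrt n)\,b_{2k,n}(|x|)+\sum_{n\ge0}\widehat f(\sqrt n)\,\wt b_{2k,n}(|x|),
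\end{equation}
for radial Schwartz functions in every dimension $2k$, with basis functions defined by contour integrals. Here $\widehat f(y)=\int f(x)e^{-2\pi i x\cdot y}dx$. For $2k\ge5$, Stoller \cite{St} found another construction by Poincar\'e-type series, whose Fourier coefficients involve Kloosterman sums with one real frequency. In dimensions 3 and 4 these series no longer converge absolutely. Radchenko and Sun \cite{RS} proved that the formulas for the coefficients remain valid there after an explicit arithmetic correction. Our purpose is to give a simpler proof of this result.

Let $\ee(x)=e^{2\pi ix}$ and $\Theta(\tau)=\sum_{m\in\Z}e^{\pi im^2\tau}$, and let $\nu_\Theta$ be the multiplier system of $\Theta$ on the theta group $\Gamma_\Theta$ (see Section~\ref{sec:prelim}). For $t\in\C$, $n\in\Z$ and $c\ge1$, the \emph{real-variable Kloosterman sum} of weight $k$ is
\begin{equation}\label{eq:K}
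K_k(t,n,c)=\sum_{\substack{|a|<c,\ (a,c)=1\\ a+c\text{ odd}}}\nu_\Theta(\gamma)^{-2k}\,\ee\Big(\frac{ta+nd}{2c}\Big),
\end{equation}
where $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ is any element of $\Gamma_\Theta$ with the given first column. In \cite{RS} this sum is written $K(t,n,c,\nu_\Theta^{2k})$ for even $c$ and $\wt K(t,n,c,\nu_\Theta^{2k})$ for odd $c$.

We write $\sigma_j(n)=\sum_{m\mid n}m^j$, with $\sigma_j(x)=0$ for $x\notin\Z$. Further, $r_j(n)$ counts the representations of $n$ as a sum of $j$ squares, $H(n)$ is the Hurwitz class number, and $J_\alpha$ is the Bessel function. Series over $c$ are summed in increasing order.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{RS}}]\label{thm:4}
For $n\ge1$ the series
\begin{align*}
B_{4,n}(r)&=\frac{\pi\sqrt n}{r}\sum_{c\text{ even}}\frac{K_2(r^2,n,c)}{c}J_1\Big(\frac{2\pi r\sqrt n}{c}\Big),\\
\wt B_{4,n}(r)&=-\frac{\pi\sqrt n}{r}\sum_{c\text{ odd}}\frac{K_2(r^2,n,c)}{c}J_1\Big(\frac{2\pi r\sqrt n}{c}\Big)
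\end{align*}
converge to even entire functions of $r$. Define $b_{4,0}=\wt b_{4,0}=0$ and, for $n\ge1$,
\[
b_{4,n}(r)-B_{4,n}(r)=\wt b_{4,n}(r)-\wt B_{4,n}(r)=\frac{8\sin(\pi r^2)}{\pi r^2}\big(\sigma_1(\tfrac n2)-(-1)^n\sigma_1(n)\big).
\]
\begin{itemize}
\item[(1)] Formula \eqref{eq:interp} holds for all radial Schwartz functions $f$ on $\R^4$ and all $x\in\R^4$.
\item[(2)] For real $r$ we have $B_{4,n}(r),\ \wt B_{4,n}(r)\ll_\ep n^{1+\ep}(1+|r|\sqrt n)^{-1/2+\ep}$.
\item[(3)] Let $n=2^hm$ with $m$ odd. Then $\wt B_{4,n}(0)=8\cdot2^h\sigma_1(m)$. The value $B_{4,n}(0)$ is $0$ if $h=0$ and $8(2^h-3)\sigma_1(m)$ if $h\ge1$.
\end{itemize}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{RS}}]\label{thm:3}
For $n\ge1$ the series
\begin{align*}
B_{3,n}(r)&=\frac{\ee(\frac18)}{r}\sum_{c\text{ even}}\frac{K_{3/2}(r^2,n,c)}{\sqrt c}\sin\Big(\frac{2\pi r\sqrt n}{c}\Big),\\
\wt B_{3,n}(r)&=\frac{\ee(-\frac38)}{r}\sum_{c\text{ odd}}\frac{K_{3/2}(r^2,n,c)}{\sqrt c}\sin\Big(\frac{2\pi r\sqrt n}{c}\Big)
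\end{align*}
converge to even entire functions of $r$. Define $b_{3,0}(r)=\wt b_{3,0}(r)=\frac{\sin(\pi r^2)}{2r\sinh(\pi r)}$ and, for $n\ge1$,
\[
b_{3,n}(r)-B_{3,n}(r)=\wt b_{3,n}(r)-\wt B_{3,n}(r)=-\frac{\sin(\pi r^2)}{r\sinh(\pi r)}\Big(8H(n)+\frac{r_3(n)}6\Big).
\]
\begin{itemize}
\item[(1)] Formula \eqref{eq:interp} holds for all radial Schwartz functions $f$ on $\R^3$ and all $x\in\R^3$.
\item[(2)] For real $r$ we have $B_{3,n}(r),\ \wt B_{3,n}(r)\ll_\ep n^{1/2+\ep}(1+|r|)^\ep$.
\item[(3)] For $n\ge1$ we have $B_{3,n}(0)=8H(n)-\frac13r_3(n)$ and $\wt B_{3,n}(0)=8H(n)+\frac23r_3(n)$. Consequently $\wt b_{3,n}(0)=-b_{3,n}(0)=\frac12r_3(n)$.
\end{itemize}
\end{theorem}

\begin{remark}
In both theorems, parts (1) and (3) are those of \cite{RS}; note that $\sigma_1(m)=\sigma_1(n)/(2^{h+1}-1)$. Part (2) implies the bounds stated there. For $r^2\ge1/n$ these are $(|r|^{-1}+|r|^{-1/2+\ep})n^{3/4+\ep}$ in dimension 4 and $(|r|^{-1/2}+|r|^\ep)n^{1/2+\ep}$ in dimension 3. For $r^2\le1/n$ they are $n^{1+\ep}$ and $n^{\beta+\ep}$, where $\beta\in[\frac{437}{588},\frac34]$ depends on the power of $2$ dividing $n$. Theorem~\ref{thm:3} lowers $\beta$ to $\frac12$.
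\end{remark}

\subsection{Relation with earlier work}
The only earlier proof we know is that of \cite{RS}, which treats the two dimensions separately. In dimension 3 it expands \eqref{eq:K} into ordinary Kloosterman sums, whose frequencies are as large as the modulus. It therefore needs cancellation over $c$ with strong uniformity in the frequencies. This is supplied by Sun's estimates from the Kuznetsov formula (see \cite{Su}), the Shimura correspondence, Selberg's eigenvalue conjecture in small level, and Burgess's bound. The non-holomorphic part of a Maass--Poincar\'e series is then computed, and is cancelled with Zagier's Eisenstein series. The estimates of \cite{RS} are also used in the sequel \cite{BBRSS}.

We use none of these tools, because of two changes.

First, we work directly with the Dirichlet series $\sum_c(\pm1)^cK_k(t,n,c)c^{-2s}$. Up to a gamma factor and an absolutely convergent error, it is the integral of a Poincar\'e series against one explicit test function. The sharp cutoff $|a|<c$ makes this function singular at $\pm1$, but mildly enough for the Cauchy--Schwarz inequality to apply. After that, any spectral gap and any polynomial dependence on $n$ and $t$ will do.

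Second, we do not compute the obstruction to modularity. Its dependence on $r$ is a single scalar factor, so it suffices to check the corrected formula at $r=0$. There it is a classical theta identity.

Several of the ideas are borrowed. Continuing a Kloosterman zeta function through the resolvent is the method of Selberg \cite{Se} and Goldfeld--Sarnak \cite{GS}. For integer frequencies, such zeta functions are a known route to the convergence of Rademacher series in weights $\frac12$ and $\frac32$; see \cite{CD}. Our use of Green's formula is the boundary pairing of scattering theory, as in \cite{GZ}. The set of matrices in Section~\ref{sec:hecke} is Stoller's \cite{St}, the convergence factor is Hecke's \cite{He}, and the reduction to Gaussians is from \cite{RV}. The plan of analytically continuing Stoller's series, and the estimate of Lemma~\ref{lem:weil}, are from \cite{RS}.

The results we quote are the Weil bound \eqref{eq:weil}, the basic spectral theory in Theorem~\ref{thm:spec}, the density of Gaussians, and classical facts on theta functions, binary quadratic forms and sums of squares. No earlier interpolation theorem is assumed.

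Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:zeta} continues the zeta function and deduces the convergence of the series and their bounds. Section~\ref{sec:hecke} derives the functional equation, and Section~\ref{sec:proof} completes both proofs. Section~\ref{sec:remarks} contains two final comments.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $k\in\{\frac32,2\}$, $\ell=2-k$, and $\xi\in\{\pm1\}$. We usually omit $k$ and $\xi$ from the notation, writing for instance $K$, $B_n$, $b_n$ for $K_k$, $B_{2k,n}$, $b_{2k,n}$. We put $z=x+iy\in\HH$, $d\mu=y^{-2}dx\,dy$ and $\sigma=\re s$. Powers and arguments take their principal values.

The group $\Gamma_\Theta$ consists of the matrices $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$ congruent modulo $2$ to $I$ or to $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. We identify $\gamma$ with $-\gamma$ and take $c\ge0$. The group is generated by $S$ and $\Gamma_\infty=\langle\begin{psmallmatrix}1&2\\0&1\end{psmallmatrix}\rangle$, and $\gamma\mapsto(-1)^c$ is a character. The cosets $\gamma\Gamma_\infty\ne\Gamma_\infty$ correspond to the reduced fractions $a/c$ with $a+c$ odd. Within a coset, $d$ runs through a residue class modulo $2c$.

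For $c>0$ we have $\Theta(\gamma z)=\nu_\Theta(\gamma)(cz+d)^{1/2}\Theta(z)$, where \cite[Ch.~I, \S7]{Mu}
\[
\nu_\Theta(\gamma)=\epsilon_d^{-1}\Big(\frac{2c}d\Big)\quad(c\text{ even}),\qquad
\nu_\Theta(\gamma)=\ee(-\tfrac18)\,\epsilon_c\Big(\frac{2d}c\Big)\quad(c\text{ odd}).
\]
Here $\epsilon_m=1$ or $i$ according as $m\equiv1$ or $3\pmod4$. In particular $\nu_\Theta(\gamma)^4=(-1)^c$. We recall a classical fact.

\begin{lemma}\label{lem:theta}
Let $0\le j\le7$. A holomorphic modular form $F$ on $\Gamma_\Theta$ of weight $j/2$ and multiplier $\nu_\Theta^j$ is a constant multiple of $\Theta^j$.
\end{lemma}

\begin{proof}
The function $\Theta$ has no zero in $\HH$ or at $\infty$, and it vanishes to order $\frac18$ at the other cusp $1$. So the modular function $F/\Theta^j$ can have a pole only at that cusp, of order at most $j/8<1$. Hence it is constant.
\end{proof}

Write $\Theta(z)^{2\ell}=\sum_{m\ge0}\theta_me^{\pi imz}$ and define
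\begin{equation}\label{eq:Lambda}
\Lambda(t)=\sum_{m\ge0}\theta_m\frac{\sin\pi(t+m)}{\pi(t+m)}.
\end{equation}
Then $\Lambda(0)=1$. For $k=2$ we have $\Lambda(r^2)=\frac{\sin(\pi r^2)}{\pi r^2}$. For $k=\frac32$ the expansion $\sum_{j\in\Z}\frac{(-1)^j}{r^2+j^2}=\frac{\pi}{r\sinh(\pi r)}$ gives $\Lambda(r^2)=\frac{\sin(\pi r^2)}{r\sinh(\pi r)}$.

\subsection{Kloosterman sums}
For $4\mid q$ and $m,n\in\Z$, the Weil bound states that
\begin{equation}\label{eq:weil}
\Kl(m,n;q):=\sideset{}{^*}\sum_{d\bmod q}\epsilon_d^{2k}\Big(\frac qd\Big)^{2k}\ee\Big(\frac{m\bar d+nd}q\Big)\ll\sigma_0(q)(m,n,q)^{1/2}q^{1/2}.
\end{equation}
See \cite[Corollary 11.12]{IK} for $k=2$ and \cite[(2.15)]{Bl} for $k=\frac32$.

\begin{lemma}\label{lem:weil}
We have $K(t,n,c)\ll_\ep e^{\pi|\im t|}(n,c)^{1/2}c^{1/2+\ep}$.
\end{lemma}

\begin{proof}
First let $t=m\in\Z$. For even $c$ we have $K(m,n,c)=\Kl(m,n;2c)$. For odd $c$, putting $d=2u$ and $4m'\equiv m\pmod c$ gives
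\begin{equation}\label{eq:odd}
K(m,n,c)=\ee(\tfrac k4)\,\epsilon_c^{-2k}\sideset{}{^*}\sum_{u\bmod c}\Big(\frac uc\Big)^{2k}\ee\Big(\frac{m'\bar u+nu}c\Big).
\end{equation}
By quadratic reciprocity, $\Kl(4m',4n;4c)$ is $1+i^{2kc}$ times the sum over $u$, and $|1+i^{2kc}|\ge\sqrt2$. So \eqref{eq:weil} gives the claim in both cases.

By completion \cite[\S12.2]{IK}, the same bound holds for $K(m,n,c)$ with $a$ restricted to any subinterval of $(-c,c)$. For general $t$, let $m$ be an integer nearest to $\re t$ and sum by parts against $e^{\pi i(t-m)a/c}$. This factor has size and total variation $O(e^{\pi|\im t|})$.
\end{proof}

\subsection{Maass forms}
Consider the automorphy factor of weight $\ell$
\[
j(\gamma,z)=(-\xi)^c\bigg(\frac{\Theta(\gamma z)/\Theta(z)}{|\Theta(\gamma z)/\Theta(z)|}\bigg)^{2\ell}.
\]
Since $2\ell=4-2k$ and $\nu_\Theta^4=(-1)^c$, for $c>0$ it equals
\begin{equation}\label{eq:j}
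j(\gamma,z)=\xi^c\nu_\Theta(\gamma)^{-2k}e^{i\ell\arg(cz+d)}.
\end{equation}
Let $\cL$ be the Hilbert space of functions satisfying $U(\gamma z)=j(\gamma,z)U(z)$ for $\gamma\in\Gamma_\Theta$ and $\|U\|^2=\int_{\Gamma_\Theta\backslash\HH}|U|^2d\mu<\infty$. The Laplacian
\[
\Delta=y^2(\partial_x^2+\partial_y^2)-i\ell y\,\partial_x
\]
commutes with the operators $U\mapsto e^{-i\ell\arg(cz+d)}U(\gamma z)$. The following standard facts hold for all cofinite groups and multiplier systems; see \cite{Ro}, and also \cite{GS}.

\begin{theorem}\label{thm:spec}
The operator $-\Delta$, defined on those $U\in\cL$ for which the distribution $\Delta U$ lies in $\cL$, is self-adjoint. Its spectrum lies in $[\lambda_0,\infty)$, where $\lambda_0=\frac\ell2(1-\frac\ell2)$, and below $\frac14$ it consists of isolated eigenvalues. Every eigenfunction with eigenvalue $\lambda_0$ has the form $y^{\ell/2}F$, with $F$ a holomorphic modular form of weight $\ell$.
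\end{theorem}

Note that $\lambda_0=\frac k2(1-\frac k2)<\frac14$. The form $F$ has multiplier $(-\xi)^c\nu_\Theta^{2\ell}$, so Lemma~\ref{lem:theta} applies to $F^2$. Hence the eigenspace of $\lambda_0$ is zero if $\xi=1$, and for $\xi=-1$ it is spanned by
\[
\vartheta(z)=y^{\ell/2}\Theta(z)^{2\ell}.
\]

We also need the bound, uniform in $z\in\HH$,
\begin{equation}\label{eq:eis}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_\Theta,\ \im\gamma z\le1}(\im\gamma z)^\beta\ll_\beta1\qquad(\beta>1).
\end{equation}
Indeed, the sum is at most the corresponding sum for $\SL_2(\Z)$. That sum is invariant, and on the standard fundamental domain it is at most $1+\sum_{c\ge1}\sum_{d\in\Z}y^\beta|cz+d|^{-2\beta}\ll1$.

\section{The zeta function of real-variable Kloosterman sums}\label{sec:zeta}

For $n\in\Z$ and $t\in\C$ put $M(t)=(1+|t|)^2e^{\pi|\im t|}$ and
\[
Z_n(s,t)=\sum_{c\ge1}\frac{\xi^cK(t,n,c)}{c^{2s}}\qquad(\sigma>1).
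\]
The series converges by the trivial bound $|K(t,n,c)|\le cM(t)$.

\begin{proposition}\label{prop:zeta}
There is an absolute constant $\delta\in(0,\frac1{24})$ such that $(s-\frac k2)Z_n(s,t)$ extends holomorphically to $\sigma>\frac k2-2\delta$, with
\[
(s-\tfrac k2)Z_n(s,t)\ll(1+n^2)M(t)|s|^3\qquad(\tfrac k2-\delta\le\sigma\le2).
\]
Its value at $s=\frac k2$ is $\rho_n\Lambda(t)$, where $\rho_n$ does not depend on $t$. Moreover, $\rho_n=0$ if $n>0$ or $\xi=1$.
\end{proposition}

For the proof, fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, and put $L_s=\Delta+s(1-s)$. All estimates in the proof are for $\frac23\le\sigma\le2$.

\subsection{A Poincar\'e series}
Let $f_s(z)=y^s\chi(y)e^{-\pi inx}$. For $\sigma>1$ define
\begin{equation}\label{eq:U}
U_s(z)=\sum_{\gamma\in\Gamma_\Theta/\Gamma_\infty}j(\gamma,\gamma^{-1}z)f_s(\gamma^{-1}z).
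\end{equation}
By \eqref{eq:eis} this function is bounded, so it lies in $\cL$.

\begin{lemma}\label{lem:U}
For some absolute $\delta\in(0,\frac1{24})$, the $\cL$-valued function $(s-\frac k2)U_s$ extends holomorphically to $\sigma>\frac k2-2\delta$, with norm $O((1+n^2)|s|^2)$ for $\frac k2-\delta\le\sigma\le2$. Its value at $s=\frac k2$ is a multiple of $\vartheta$, and is zero if $n>0$ or $\xi=1$.
\end{lemma}

\begin{proof}
We have
\[
L_sf_s=y^{s+1}e^{-\pi inx}\big(2s\chi'+y\chi''-\pi^2n^2y\chi-\pi\ell n\chi\big).
\]
Let $V_s$ be the series \eqref{eq:U} formed with $L_sf_s$ in place of $f_s$. Because of the extra factor $y$, the bound \eqref{eq:eis} shows that $V_s$ is holomorphic for $\sigma>0$ and that $\|V_s\|\ll(1+n^2)|s|$.

For $\sigma>1$ we have $L_sU_s=V_s$. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda_0$. Since $s(1-s)-\lambda_0=(s-\frac k2)(1-\frac k2-s)$, we get
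\begin{equation}\label{eq:resolvent}
(s-\tfrac k2)U_s=\frac{\Pi V_s}{1-\frac k2-s}+(s-\tfrac k2)L_s^{-1}(1-\Pi)V_s.
\end{equation}
By Theorem~\ref{thm:spec} we can choose $\delta$ so that every point of the spectrum other than $\lambda_0$ has the form $w(1-w)$ with $\frac12\le\re w\le\frac k2-2\delta$. Now
\[
|s(1-s)-w(1-w)|=|s-w|\,|s+w-1|.
\]
So on $\ker\Pi$ the operator $L_s^{-1}$ is holomorphic for $\sigma>\frac k2-2\delta$, and has norm at most $\delta^{-2}$ for $\sigma\ge\frac k2-\delta$. Thus \eqref{eq:resolvent} gives the continuation and the bound.

The value at $\frac k2$ is $\Pi V_{k/2}/(1-k)$. If $\xi=1$, then $\Pi=0$. If $\xi=-1$, unfolding gives $\langle V_s,\vartheta\rangle=\int_{\Gamma_\infty\backslash\HH}(L_sf_s)\overline\vartheta\,d\mu$. This vanishes for $n>0$, because $\vartheta$ has no negative frequencies.
\end{proof}

\subsection{A test function}
Let $D=\{z:0<y<1-x^2\}$. Define a smooth function on $\HH$ by
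\[
\Phi(z)=e^{\pi itx}\chi\Big(\frac y{1-x^2}\Big)\quad(z\in D),\qquad\Phi(z)=0\quad(z\notin D).
\]
As $z$ tends to a real point $\alpha\ne\pm1$, we have $y\Phi_y\to0$, and $\Phi$ tends to
\[
\Phi(\alpha):=e^{\pi it\alpha}\mathbf 1_{|\alpha|<1}.
\]
Let $L_s'$ be the transpose of $L_s$, obtained by changing the sign of $\ell$. Our test function is
\[
h_s=L_s'(y^s\Phi)=y^{s+1}\big(2s\Phi_y+i\ell\Phi_x+y\Phi_{xx}+y\Phi_{yy}\big).
\]
On $D$, the derivatives of $\Phi$ of order $m\le2$ are $O(M(t)(1-x^2)^{-m})$. Hence $\Phi$ and $y\Phi_y$ are bounded, and
\begin{equation}\label{eq:h}
h_s(z)\ll|s|M(t)\,\frac{y^{\sigma+1}}{1-x^2}\,\mathbf 1_D(z).
\end{equation}

We will integrate $h_s$ against translates of the Poisson kernel
\[
p_s(z)=(\im(-1/z))^se^{i\ell\arg(-1/z)}.
\]
Up to a constant, $p_s$ is the image of $y^s$ under $S$, so $L_sp_s=0$. For real $\alpha$, the bound \eqref{eq:h} and the inequality $y\le|z-\alpha|$ give
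\begin{equation}\label{eq:ph}
y^{-2}|p_s(z-\alpha)h_s(z)|\ll\frac{|s|M(t)}{|z-\alpha|(1-x^2)}\qquad(z\in D).
\end{equation}
Moreover, for a fraction $\alpha=a/c\ne\pm1$,
\begin{equation}\label{eq:riesz}
\iint_D\frac{dx\,dy}{|z-\alpha|^{7/4}(1-x^2)}\ll\frac{c^{3/4}}{(1+|\alpha|)^{7/4}}.
\end{equation}
For $|\alpha|>2$ this follows from $\iint_D(1-x^2)^{-1}dx\,dy=2$. For $|\alpha|\le2$, use that $(1-x^2)^{-1}\le2|z-1|^{-1}+2|z+1|^{-1}$ on $D$. By scaling, the integral of $|z-\alpha|^{-7/4}|z\mp1|^{-1}$ over $\C$ is a constant times $|\alpha\mp1|^{-3/4}\le c^{3/4}$.

\begin{lemma}\label{lem:h}
Let $\frac23\le\sigma\le2$, and put $\Psi_s(U)=\int_\HH Uh_s\,d\mu$.
\begin{itemize}
\item[(1)] On $\cL$ the functional $\Psi_s$ has norm $O(|s|M(t))$ and depends holomorphically on $s$.
\item[(2)] For rational $\alpha\ne\pm1$ we have $\Psi_s(p_s(\,\cdot-\alpha))=C(s)\Phi(\alpha)$, where
\[
C(s)=-\frac{i^\ell\pi\,4^{1-s}\,\Gamma(2s)}{\Gamma(s+\frac\ell2)\Gamma(s-\frac\ell2)},\qquad|C(s)|\asymp|s|^{1/2}.
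\]
\item[(3)] We have $\Psi_{k/2}(\vartheta)=2(1-k)\Lambda(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:h} and the Cauchy--Schwarz inequality,
\[
\Big(\int_\HH|Uh_s|\,d\mu\Big)^2\ll|s|^2M(t)^2\int_D|U|^2y^{5/4}d\mu\cdot\iint_D\frac{y^{2\sigma-5/4}}{(1-x^2)^2}\,dx\,dy.
\]
Folding the first integral onto $\Gamma_\Theta\backslash\HH$ and using \eqref{eq:eis} shows that it is $O(\|U\|^2)$. The second is at most $\int_{-1}^1(1-x^2)^{-11/12}dx<\infty$. Holomorphy follows from that of $h_s$.

(2) Suppose that $L_sp=0$ and that $ph_s$ is integrable. With $g=y^s\Phi$ we have
\[
y^{-2}ph_s=y^{-2}(pL_s'g-gL_sp)=\partial_x\big(pg_x-gp_x+i\ell pg/y\big)+\partial_y\big(pg_y-gp_y\big).
\]
Integrating over the region above a horizontal line gives Green's formula
\begin{equation}\label{eq:green}
\Psi_s(p)=\lim_{y\to0}\int_\R y^{s-1}\big((yp_y-sp)\Phi-p\,y\Phi_y\big)\,dx.
\end{equation}
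By \eqref{eq:ph} and \eqref{eq:riesz} we may take $p=p_s(z-\alpha)$. In terms of $u=(x-\alpha)/y$,
\[
p=y^{-s}\omega(u),\qquad\omega(u)=i^\ell(1+iu)^{-s+\ell/2}(1-iu)^{-s-\ell/2}.
\]
So the integral in \eqref{eq:green} equals
\[
-\int_\R\big((2s\omega+u\omega')\Phi+\omega\,y\Phi_y\big)\,du,
\]
where $\Phi$ and $\Phi_y$ are evaluated at $\alpha+yu+iy$. By dominated convergence and $\int u\omega'=-\int\omega$, it tends to $(1-2s)\Phi(\alpha)\int\omega$. Cauchy's beta integral
\[
\int_\R(1+iu)^{-A}(1-iu)^{-B}du=\frac{2^{2-A-B}\pi\,\Gamma(A+B-1)}{\Gamma(A)\Gamma(B)}\qquad(\re(A+B)>1)
\]
gives $(1-2s)\int\omega=C(s)$. Stirling's formula gives the size of $C(s)$.

(3) Apply \eqref{eq:green} with $s=\frac k2$ to $p=y^{\ell/2}e^{\pi imz}$, where $m\ge0$. The integrand is $e^{\pi imz}\big((1-k-\pi my)\Phi-y\Phi_y\big)$, so
\[
\Psi_{k/2}(p)=(1-k)\int_{-1}^1e^{\pi i(t+m)x}dx=2(1-k)\frac{\sin\pi(t+m)}{\pi(t+m)}.
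\]
Now multiply by $\theta_m$, sum over $m$, and compare with \eqref{eq:Lambda}. Termwise integration is allowed by \eqref{eq:h}, since $\sum\theta_me^{-\pi my}\ll y^{-\ell}$ on $D$ and $\iint_Dy^{-\ell}(1-x^2)^{-1}dx\,dy<\infty$.
\end{proof}

\subsection{Analytic continuation}

\begin{proof}[Proof of Proposition~\ref{prop:zeta}]
For $c>0$ and $\alpha=a/c$ we have
\[
\gamma^{-1}z=-\frac dc+\zeta,\qquad\zeta=-\frac1{c^2(z-\alpha)}.
\]
So by \eqref{eq:j} the term of $\gamma$ in \eqref{eq:U} is
\[
\xi^c\nu_\Theta(\gamma)^{-2k}e^{\pi ind/c}\,c^{-2s}p_s(z-\alpha)\big(1+\eta_\alpha(z)\big),
\]
where
\[
\eta_\alpha(z)=\chi(\im\zeta)e^{-\pi in\re\zeta}-1\ll(1+|n|)\min(1,|\zeta|)\le\frac{1+|n|}{c^{3/2}|z-\alpha|^{3/4}}.
\]
For $1<\sigma\le2$ we may apply $\Psi_s$ to \eqref{eq:U} term by term, by \eqref{eq:eis} and because $h_s$ is integrable. Lemma~\ref{lem:h}(2) selects the fractions with $|a|<c$ and weights them by $e^{\pi ita/c}$. This produces exactly the sums \eqref{eq:K}:
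\begin{equation}\label{eq:main}
\Psi_s(U_s)=C(s)Z_n(s,t)+R(s).
\end{equation}
Here $R(s)$ collects $\Psi_s(f_s)$ and the terms containing $\eta_\alpha$. By \eqref{eq:h}, \eqref{eq:ph} and \eqref{eq:riesz}, the sum of their absolute values is
\[
\ll(1+|n|)|s|M(t)\Big(1+\sum_{c\ge1}c^{-2\sigma-3/4}\sum_{a\in\Z}(1+|a|/c)^{-7/4}\Big).
\]
The inner sum is $O(c)$, and $\sum c^{1/4-2\sigma}$ converges for $\sigma\ge\frac23$. So $R$ is holomorphic for $\frac23<\sigma<2$, and $R(s)\ll(1+|n|)|s|M(t)$.

Now solve \eqref{eq:main} for $Z_n$. Lemma~\ref{lem:U} and Lemma~\ref{lem:h}(1) give the continuation and the bound. Since $U_s$ does not depend on $t$, Lemma~\ref{lem:U} and Lemma~\ref{lem:h}(3) give the assertions about $s=\frac k2$.
\end{proof}

\subsection{Convergence and estimates}
For $n\ge1$ define the entire function
\begin{equation}\label{eq:J}
\cJ_n(v)=\pi i^{-k}\Big(\frac nv\Big)^{\frac{k-1}2}J_{k-1}(2\pi\sqrt{nv})=i^{-k}\pi^kn^{k-1}\sum_{m\ge0}\frac{(-\pi^2nv)^m}{m!\,\Gamma(k+m)}.
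\end{equation}
For $k=\frac32$ it equals $\ee(-\frac38)\sin(2\pi\sqrt{nv})/\sqrt v$. In both dimensions, therefore, the series in the introduction combine into
\begin{equation}\label{eq:P}
-B_n(r)+\xi\wt B_n(r)=P_n(r^2),\qquad P_n(t):=\sum_{c\ge1}\frac{\xi^cK(t,n,c)}{c^k}\cJ_n\Big(\frac t{c^2}\Big).
\end{equation}

\begin{proposition}\label{prop:bounds}
The series $B_n$ and $\wt B_n$ converge locally uniformly on $\C$. They satisfy part \textup{(2)} of Theorems~\ref{thm:4} and~\ref{thm:3}.
\end{proposition}

\begin{proof}
It suffices to treat $P_n$ for both signs $\xi$. We first show that for $n\ge1$ and $X\ge1$,
\begin{equation}\label{eq:partial}
\sum_{c\le X}\frac{\xi^cK(t,n,c)}{c^k}=Z_n(\tfrac k2,t)+O\big(n^2M(t)X^{-\delta/3}\big).
\end{equation}
Let $Y=X^{\delta/2}$. Choose a smooth function $W$ that equals $1$ on $[0,1]$, vanishes beyond $1+1/Y$, and satisfies $W^{(m)}\ll Y^m$ for $m\le4$. Its Mellin transform $\wt W(w)$ has a simple pole at $0$ with residue $1$. Four integrations by parts give $\wt W(w)\ll Y^3|w|^{-4}$ for $-2\delta\le\re w\le1$. Since $\rho_n=0$, moving the contour to $\re w=-2\delta$ gives
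\begin{align*}
\sum_{c\ge1}\frac{\xi^cK(t,n,c)}{c^k}W\Big(\frac cX\Big)&=\frac1{2\pi i}\int_{(1)}Z_n\Big(\frac{k+w}2,t\Big)\wt W(w)X^wdw\\
&=Z_n(\tfrac k2,t)+O\big(n^2M(t)Y^3X^{-2\delta}\big).
\end{align*}
By Lemma~\ref{lem:weil}, the terms with $c>X$ contribute $O(n^{1/2}M(t)X^\ep/Y)$. This proves \eqref{eq:partial}. Locally uniformly in $t$ we have $\cJ_n(t/c^2)=\cJ_n(0)+O_n(c^{-2})$, so $P_n$ converges locally uniformly.

Now let $t=r^2$ with $r$ real. We use Lemma~\ref{lem:weil} together with $\sum_{c\le X}(n,c)^{1/2}\le\sigma_0(n)X$.

Let $k=2$ and put $X=1+|r|\sqrt n$. Since $J_1(x)\ll\min(x,x^{-1/2})$ for $x>0$,
\[
P_n(r^2)\ll n\sum_{c\ge1}(n,c)^{1/2}c^{-3/2+\ep}\min\big(1,(c/X)^{3/2}\big)\ll n^{1+\ep}X^{-1/2+\ep}.
\]

Let $k=\frac32$. For $v\ge0$ we have $\cJ_n(v)\ll n^{1/2}$ and $\cJ_n(v)-\cJ_n(0)\ll n^{3/2}v$. We use Lemma~\ref{lem:weil} for $c\le X$, and \eqref{eq:partial} with the trivial bound on $K$ for $c>X$. This gives
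\[
P_n(r^2)\ll n^{1/2+\ep}X^\ep+n^{5/2}(1+r^2)^2X^{-\delta/3}+n^{3/2}r^2X^{-3/2}.
\]
For $X=(n(1+r^2))^{9/\delta}$ the last two terms are $O(1)$. The claim follows after renaming~$\ep$.
\end{proof}

\section{Construction of modular integrals via Hecke's trick}\label{sec:hecke}

For a function $f$ on $\HH$ write $f^*(\tau)=(\tau/i)^{-k}f(-1/\tau)$. For real $r$ put
\[
\varphi(\tau)=e^{\pi ir^2\tau},\qquad F(\tau)=\sum_{n\ge1}B_n(r)e^{\pi in\tau},\qquad\wt F(\tau)=\sum_{n\ge1}\wt B_n(r)e^{\pi in\tau}.
\]

\begin{proposition}\label{prop:feq}
The function $\varphi-F+\wt F$ is invariant under $f\mapsto f^*$. Moreover, there is a function $E$ on $\HH$, independent of $r$, such that
\[
F+\wt F^*=\varphi+\Lambda(r^2)E.
\]
\end{proposition}

\begin{proof}
Let $t=r^2$. The formula $f|\gamma=\xi^c(\Theta/\Theta\circ\gamma)^{2k}\,(f\circ\gamma)$ defines a right action of $\Gamma_\Theta$, with $f|S=\xi f^*$.

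Let $\cB$ consist of $I$ and all $\gamma\in\Gamma_\Theta$ with $|a|<c$. We claim that $\cB S=\cB$. Right multiplication by $S$ exchanges $I$ and $S$. Any other $\gamma\in\cB$ has $cd\ne0$, and
\[
|b|c\le|ad|+1\le(c-1)|d|+1\le c|d|.
\]
As $b+d$ is odd, we get $|b|<|d|$, which says that $\gamma S\in\cB$.

An element of $\cB$ is determined by its bottom row, and $|\varphi|\le1$. So for $\sigma>1$ the series
\[
\cP_s=\sum_{\gamma\in\cB}(c^2+d^2)^{k/2-s}\,\varphi|\gamma
\]
converges absolutely. The factor $c^2+d^2$ is the same for $\gamma$ and $\gamma S$, so $\cP_s=\xi\cP_s^*$.

Fix $\tau$. For $c>0$ and $u=d/c$ we have $\gamma\tau=a/c-c^{-2}(\tau+u)^{-1}$. Poisson summation over $d$ in each coset $\gamma\Gamma_\infty$ gives
\begin{equation}\label{eq:poisson}
\cP_s(\tau)=\varphi(\tau)+\sum_{n\in\Z}\sum_{c\ge1}\frac{\xi^cK(t,n,c)}{c^{2s}}I_n\Big(s,\frac t{c^2}\Big),
\end{equation}
where
\[
I_n(s,v)=\frac12\int_\R\frac{(1+u^2)^{k/2-s}}{(\tau+u)^k}\,e^{-\pi iv/(\tau+u)}\,e^{-\pi inu}\,du.
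\]
This integral is holomorphic for $\sigma>\frac12$ and $v\in\C$. Integration by parts shows that $I_n$ and $\partial_vI_n$ are $O((1+|n|)^{-4})$, locally uniformly in $(s,v)$. At $s=\frac k2$ we have
\begin{equation}\label{eq:I}
I_n(\tfrac k2,v)=0\quad(n\le0),\qquad I_n(\tfrac k2,v)=\cJ_n(v)e^{\pi in\tau}\quad(n\ge1).
\end{equation}
For $n\le0$, move the contour upwards. For $n\ge1$, expand in powers of $v$ and compare with \eqref{eq:J}, using Hankel's formula
\[
\frac12\int_\R(\tau+u)^{-\beta}e^{-\pi inu}du=\frac{i^{-\beta}\pi^\beta n^{\beta-1}}{\Gamma(\beta)}e^{\pi in\tau}\qquad(\beta>1).
\]

Write the $n$th term of \eqref{eq:poisson} as
\[
I_n(s,0)Z_n(s,t)+\sum_{c\ge1}\frac{\xi^cK(t,n,c)}{c^{2s}}\Big(I_n\Big(s,\frac t{c^2}\Big)-I_n(s,0)\Big).
\]
The terms of the second sum are $O(c^{-1-2\sigma}(1+|n|)^{-4})$. The first product is regular at $s=\frac k2$: for $n\ge1$ the function $Z_n$ has no pole, and for $n\le0$ the factor $I_n$ vanishes there. By Proposition~\ref{prop:zeta}, and the maximum principle near $\frac k2$, the sum over $n$ converges locally uniformly for $\frac k2-\delta<\sigma<2$. This continues $\cP_s(\tau)$ to $s=\frac k2$, and the relation $\cP_s=\xi\cP_s^*$ persists.

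Now set $s=\frac k2$. For $n\ge1$ the $n$th term is $P_n(t)e^{\pi in\tau}$, by \eqref{eq:partial} and \eqref{eq:I}. For $n\le0$ it is $\Lambda(t)\rho_n\,\partial_sI_n(\frac k2,0)$. So by \eqref{eq:P},
\[
\cP_{k/2}=\begin{cases}\varphi-F+\wt F,&\xi=1,\\ \varphi-F-\wt F+\Lambda(t)E_0,&\xi=-1,\end{cases}
\]
where $E_0(\tau)=\sum_{n\le0}\rho_n\,\partial_sI_n(\frac k2,0)$ does not depend on $t$. The case $\xi=1$ is the first assertion. Adding the two relations $\cP_{k/2}-\xi\cP_{k/2}^*=0$ gives the second, with $E=\frac12(E_0+E_0^*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:4} and Theorem~\ref{thm:3}}\label{sec:proof}

Convergence and part (2) were proved in Proposition~\ref{prop:bounds}. We now prove part (3), and deduce part (1) from it.

\subsection{The values at \texorpdfstring{$r=0$}{r=0}}
Take $r=0$ in Proposition~\ref{prop:feq}. The function $1-F+\wt F$ is $2$-periodic, is invariant under $f\mapsto f^*$, and has polynomially bounded coefficients. So it is a holomorphic modular form of weight $k$ and multiplier $\nu_\Theta^{2k}$. By Lemma~\ref{lem:theta} it equals $\Theta^{2k}$, that is,
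\begin{equation}\label{eq:diff}
\wt B_n(0)-B_n(0)=r_{2k}(n).
\end{equation}
This is the classical singular series formula for $r_{2k}(n)$; compare \cite{Ba}. It remains to find $\wt B_n(0)$, which involves only odd moduli.

\emph{Dimension $4$.} Let $n=2^hm$ with $m$ odd. For odd $c$, \eqref{eq:odd} shows that $-K(0,n,c)$ is the Ramanujan sum $\sum_{q\mid(n,c)}q\,\mu(c/q)$, with $\mu$ the M\"obius function. Since $\cJ_n(0)=-\pi^2n$,
\[
\wt B_n(0)=\pi^2n\sum_{q\mid m}\frac1q\sum_{c\text{ odd}}\frac{\mu(c)}{c^2}=8\cdot2^h\sigma_1(m).
\]
By Jacobi's theorem, $r_4(n)$ is $8\sigma_1(m)$ if $h=0$ and $24\sigma_1(m)$ if $h\ge1$. With \eqref{eq:diff} this proves Theorem~\ref{thm:4}(3).

\emph{Dimension $3$.} We follow Dirichlet's proof of the class number formula. For odd $c$ and $(u,c)=1$, the Gauss sum $\sum_{b\bmod c}\ee(ub^2/c)$ equals $\epsilon_c(\frac uc)\sqrt c$. So \eqref{eq:odd} and $\cJ_n(0)=2\pi\ee(-\frac38)\sqrt n$ give
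\[
\wt B_n(0)=2\pi\sqrt n\sum_{c\text{ odd}}\frac{g(c)}c,\qquad g(c)=\frac1c\ \sideset{}{^*}\sum_{u\bmod c}\ \sum_{b\bmod c}\ee\Big(\frac{u(b^2+n)}c\Big).
\]
By orthogonality, $\sum_{c\mid q}g(c)$ is the number $N(q)$ of solutions of $b^2\equiv-n\pmod q$. Hence
\begin{equation}\label{eq:dirichlet}
\sum_{q\text{ odd}}\frac{N(q)}{q^w}=(1-2^{-w})\zeta(w)\sum_{c\text{ odd}}\frac{g(c)}{c^w}\qquad(w>1).
\end{equation}

Attach to each solution $b$ the binary quadratic form $[q,2b,(b^2+n)/q]$. The usual correspondence between such forms and primitive representations of $q$ gives
\[
N(q)=\sum_Q\frac{\#\{v\in\Z^2\text{ primitive}:Q(v)=q\}}{|\Aut Q|}.
\]
Here $Q$ runs over all $\SL_2(\Z)$-classes of positive definite integral forms of discriminant $-4n$, so that $\sum_Q|\Aut Q|^{-1}=\frac12H(4n)$.

The forms with all coefficients even are twice the forms of discriminant $-n$. They have total weight $\frac12H(n)$ and take no odd values. Every other $Q$ is odd on exactly two of the three nonzero classes of $\Z^2/2\Z^2$. The primitive vectors in each of these classes have density $2/\pi^2$, and the ellipse $Q\le X$ has area $\pi X/\sqrt n$. Therefore
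\[
\sum_{q\le X,\ q\text{ odd}}N(q)\sim\frac{H(4n)-H(n)}2\cdot\frac{4X}{\pi\sqrt n}.
\]
Multiply \eqref{eq:dirichlet} by $w-1$ and let $w\to1^+$. Since $\sum g(c)/c$ converges, Abel's theorem gives
\[
\wt B_n(0)=8\big(H(4n)-H(n)\big).
\]
Gauss's theorem $r_3(n)=12H(4n)-24H(n)$ (see \cite[Ch.~4]{Gr}) turns this into $\wt B_n(0)=8H(n)+\frac23r_3(n)$. With \eqref{eq:diff} this proves Theorem~\ref{thm:3}(3).

\subsection{The interpolation formulas}
For real $r$ put
\[
G(\tau)=\sum_{n\ge0}b_n(r)e^{\pi in\tau},\qquad\wt G(\tau)=\sum_{n\ge0}\wt b_n(r)e^{\pi in\tau}.
\]
We claim that
\begin{equation}\label{eq:feq}
G+\wt G^*=\varphi.
\end{equation}
In both dimensions, the definitions of $b_n$ and $\wt b_n$ say that $G=F+\Lambda(r^2)A$ and $\wt G=\wt F+\Lambda(r^2)A$, for one series $A(\tau)$ independent of $r$. So by Proposition~\ref{prop:feq},
\[
G+\wt G^*-\varphi=\Lambda(r^2)\,(E+A+A^*).
\]
The last factor does not depend on $r$, and $\Lambda(0)=1$. It is therefore enough to prove \eqref{eq:feq} for $r=0$.

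In dimension $3$, part (3) gives $G=1-\frac12\Theta^3$ and $\wt G=\frac12\Theta^3$ at $r=0$. Then \eqref{eq:feq} is the identity $(\Theta^3)^*=\Theta^3$.

In dimension $4$, for $n=2^hm$ with $m$ odd we have
\[
8\big(\sigma_1(\tfrac n2)-(-1)^n\sigma_1(n)\big)=-(-1)^n\,8\cdot2^h\sigma_1(m)=-(-1)^n\wt B_n(0).
\]
Since $\wt B_n(0)=r_4(n)$ for odd $n$, this gives $\wt b_n(0)=(1-(-1)^n)r_4(n)$. By \eqref{eq:diff}, $b_n(0)=-(-1)^nr_4(n)$. Let $\Theta_4(\tau)=\Theta(\tau+1)$ and $\Theta_2(\tau)=\sum_{m\in\Z+1/2}e^{\pi im^2\tau}$. At $r=0$ we get $G=1-\Theta_4^4$ and, by Jacobi's identity, $\wt G=\Theta^4-\Theta_4^4=\Theta_2^4$. Then \eqref{eq:feq} is the identity $(\Theta_2^4)^*=\Theta_4^4$.

The Gaussian $f(x)=e^{\pi i\tau|x|^2}$ on $\R^{2k}$ has Fourier transform $(\tau/i)^{-k}e^{-\pi i|x|^2/\tau}$. So \eqref{eq:feq} with $r=|x|$ is exactly \eqref{eq:interp} for this $f$. For fixed $x$ the coefficients grow polynomially in $n$, so both sides of \eqref{eq:interp} are continuous in $f$. The Gaussians with $\tau\in\HH$ span a dense subspace of the radial Schwartz space \cite[Lemma 2.2]{CKMRV}. This proves part (1) of both theorems. \qed

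\section{Concluding remarks}\label{sec:remarks}

The identification of $b_n$ and $\wt b_n$ with the basis functions of \cite{BRS}, made in \cite[Corollary 1.4]{RS}, needs only \eqref{eq:feq}, polynomial growth and the constant terms. It therefore follows from the present proof in the same way.

Spectral theory is essential to our argument only in dimension $3$. For $k=2$ and $n\ne0$, Lemma~\ref{lem:weil} already makes $Z_n(s,t)$ absolutely convergent for $\sigma>\frac34$, and $Z_0$ can be treated by M\"obius inversion as in \cite[\S5.2]{RS}. In dimension $3$ the size of $\delta$ affects only the implied constants. In both dimensions the exponents in part (2) come from the Weil bound alone, so the argument does not reach the bound $n^{(k-1)/2+\ep}$ conjectured in \cite[\S10]{RS} for $r$ bounded away from $0$.

\end{document}
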